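\documentclass[letterpaper,10pt,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[noadjust]{cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\FC}{\mathcal F_{C}}
\newcommand{\FNL}{\mathcal F_{NL}}
\newcommand{\FFL}{\mathcal F_{FL}}
\newcommand{\FZ}{\mathcal F_{Z,NL}}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\spn}{\operatorname{span}}

\title{Exact Conditions for the Identifiability of\\ Fully Excited Nonlinear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

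\begin{abstract}
We characterize the identifiability of fully excited networks with additive edge dynamics of finite memory, for arbitrary digraphs and arbitrary continuous edge functions that vanish at the origin. Vizuete and Hendrickx proved that one measured node in each sink of the condensation digraph suffices when the edge functions are smooth sums of nonlinear functions of single delays. We show that this fails for general nonlinear functions, already with three nodes, because a nonlinear subnetwork with feedback can behave as a linear system. We then prove that this is the only obstruction, and we obtain a necessary and sufficient rank condition that also covers any mixture of linear and nonlinear edges. The condition on the sinks remains valid, without separability or differentiability, for the functions that are nonlinear in their most recent argument. This class is maximal, and we determine the optimal worst-case duration of the experiments for it. For generic edge gains, the rank condition becomes a condition on vertex-disjoint paths. Finally, deciding whether all the nonlinear networks on a given digraph are identifiable is coNP-hard.
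\end{abstract}

\section{Introduction}

Many physical, biological and engineered systems consist of subsystems that exchange signals along the edges of a digraph. Usually only a few of these signals can be recorded, and one needs to know whether they determine the dynamics on the edges. This is the network identifiability problem \cite{weerts}. It is well understood for linear networks of known topology in which every node is excited. Hendrickx, Gevers and Bazanella \cite{HGB} reduced it to a rank test and showed that the test is generically equivalent to the existence of vertex-disjoint paths from the out-neighbors of each node to the measured nodes. Van Waarde, Tesi and Camlibel \cite{vanwaarde} characterized the digraphs on which all linear networks are identifiable.

Vizuete and Hendrickx discovered that nonlinear networks need fewer sensors. After the static case \cite{static}, they treated edges with memory in \cite{VH}, which is the closest work to this one. They proved that a directed acyclic graph (DAG) with twice continuously differentiable nonlinear edges is identifiable if and only if its sinks are measured \cite[Theorem 1]{VH}. For digraphs with cycles, they proved that one measured node in each sink of the condensation digraph is necessary and sufficient, provided that each edge function is a sum of nonlinear functions of single delays \cite[Theorem 2]{VH}. Later work concerns partial excitation of DAGs \cite{partial}, non-additive models with full measurement \cite{nonadditive}, and DAGs in continuous time \cite{continuous}. Cycles are allowed in \cite{vanelli}, which studies the generic local identifiability of edge weights when the node nonlinearities are analytic and known.

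The removal of the separability assumption and of the differentiability assumption were both posed as open problems in \cite{VH}. In this work, we solve the two problems. The natural guess is that the condition on the sinks suffices for all nonlinear functions, and this is false (Example~\ref{ex:counter}). The reason is that a set of unmeasured nodes with nonlinear edges can act on the rest of the network as a linear system. We call such a set a \emph{linear block}. Our results for continuous edge functions are the following.
\begin{itemize}
\item A network with any mixture of linear and nonlinear edges is identifiable if and only if it passes a rank test associated with its largest linear block (Theorem~\ref{thm:exact}). If all the edges are nonlinear, the test says that this block is empty (Theorem~\ref{thm:nonlinear}).
\item The condition on the sinks is necessary and sufficient for the functions that are nonlinear in their most recent argument, even if the topology is unknown (Theorem~\ref{thm:firstlag}). This class strictly contains the class of \cite[Theorem 2]{VH}, and no function can be added to it (Proposition~\ref{prop:maximal}).
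\item For generic edge gains, identifiability is decided by vertex-disjoint paths, where each node with a nonlinear outgoing edge acts as an additional sensor (Theorem~\ref{thm:generic}).
\item Unless $\mathrm P=\mathrm{NP}$, no condition that can be checked in polynomial time characterizes the digraphs on which all nonlinear networks are identifiable (Theorem~\ref{thm:hard}).
\end{itemize}

The article is organized as follows. Section~\ref{sec:problem} fixes the model and the terminology. Section~\ref{sec:blocks} presents the counterexample and introduces linear blocks. Section~\ref{sec:exact} proves the exact conditions, and Section~\ref{sec:graph} derives their consequences in terms of the digraph. Section~\ref{sec:conclusions} lists the questions that remain open. Two proofs are given in the Appendix.

\section{Problem formulation}\label{sec:problem}

\subsection{Notation}

Throughout, $G=(V,E)$ is a weakly connected digraph with $n\ge2$ nodes and no self-loops. The edge from $j$ to $i$ is written $(i,j)$, and $\NN_j^+$ is the set of out-neighbors of $j$. The set $\M$ of measured nodes is nonempty. Paths of length zero are allowed. We say that the \emph{sink condition} holds if every node has a path to $\M$. Equivalently, each sink of the condensation digraph contains a measured node.

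A \emph{signal} is a real sequence $x=(x^k)_{k\in\mathbb Z}$ with $x^k=0$ for $k\le0$, where the superscript is the time. We identify $x$ with the formal power series $\sum_k x^kz^k$, so that multiplication by $z$ is the unit delay. For vectors of power series, spans and linear independence are taken over the field of formal Laurent series. A function $g:\R^r\to\R$ with $g(\mathbf 0)=0$ acts on signals by
$$
g[x]^k=g(x^{k-1},\ldots,x^{k-r}),
$$
and it is determined by this action. We say that $g$ has \emph{memory} $r$. Dummy arguments may be appended, so $g$ also has memory $r+1$.

\subsection{Model class}

We use the model of \cite{VH}. A \emph{network} on $G$ is a family $\{f\}$ of functions $f_{i,j}$, $(i,j)\in E$, of finite memory. We put $f_{i,j}=0$ for $(i,j)\notin E$. The network is at rest for $k\le 0$, and its outputs are given by
\begin{equation}\label{eq:model}
y_i=v_i+\sum_{j\in V}f_{i,j}[y_j],\qquad i\in V,
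\end{equation}
where the inputs $v_i$ are arbitrary signals. In the notation of \cite{VH}, $v_i^k=u_i^{k-1}$.

\begin{definition}[Classes $\FC$ and $\FNL$]
The class $\FC$ consists of the continuous functions of finite memory that vanish at the origin and are not identically zero. The class $\FNL$ consists of the functions in $\FC$ that are not linear.
\end{definition}

The class $\FZ$ of \cite{VH} is the set of twice continuously differentiable functions in $\FNL$. All the networks below have edges in $\FC$. Neither requirement on the functions can be dropped. Constant terms are not identifiable in general \cite[Proposition 2]{VH}. Moreover, on the path $1\to2\to3$ with $f_{3,2}=\sin x_1$, adding $2\pi\lfloor x_1\rfloor$ to $f_{2,1}$ does not change $y_3$.

\subsection{Identifiability}

Let $y$ and $\tilde y$ be the outputs of two networks $\{f\}$ and $\{\tilde f\}$ for the same input $v$.

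\begin{definition}[Identifiability]
The two networks \emph{agree up to time} $K$ if $y_i^k=\tilde y_i^k$ for all $i\in\M$, all $k\le K$ and all $v$. They are \emph{equivalent} if they agree up to every time. A network is \emph{identifiable} in a class $\F$ if no other network on $G$ with edges in $\F$ is equivalent to it. The digraph $G$ is \emph{identifiable} in $\F$ if every network on $G$ with edges in $\F$ is identifiable in $\F$.
\end{definition}

Since a delay of the input delays the output, agreement up to time $K$ is the same as the equality of the measured functions $F_i^K$ of \cite{VH}. Our sufficient conditions come with an explicit $K$ for each memory, so they also give identifiability in the finite-time sense of \cite{VH}.

The sink condition is always necessary. If it fails, some edge ends at a node with no path to $\M$, and the function on this edge can be doubled without changing the measurements.

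\section{Linear blocks}\label{sec:blocks}

We first show that the sink condition is not sufficient in $\FZ$.

\begin{figure}[!t]
\centering
\begin{tikzpicture}[nd/.style={circle,draw=black!60,fill=black!5,very thick},>=stealth]
\node[nd](a) at (0,0.95){1};
\node[nd](b) at (0,-0.95){2};
\node[nd](c) at (3.4,0){3};
\draw[->](a) to[bend right=30] node[left]{$\theta$} (b);
\draw[->](b) to[bend right=30] node[right]{$\theta$} (a);
\draw[->](a) to node[above,sloped]{$zx-z\,\theta[x]$} (c);
\draw[->](b) to node[below,sloped]{$zx-z\,\theta[x]$} (c);
\end{tikzpicture}
\caption{All the edges are nonlinear, but the output of the sink does not depend on $\theta$.}
\label{fig:counter}
\end{figure}

\begin{example}[Counterexample]\label{ex:counter}
Consider the digraph in Fig.~\ref{fig:counter} with $\M=\{3\}$. For any $\theta\in\FZ$ of memory $r$, let $f_{1,2}=f_{2,1}=\theta$ and
$$
f_{3,1}=f_{3,2}=x_1-\theta(x_2,\ldots,x_{r+1}).
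$$
The four functions belong to $\FZ$. However,
\begin{align*}
y_3&=v_3+z\,(y_1-\theta[y_2])+z\,(y_2-\theta[y_1])\\
&=v_3+zv_1+zv_2 .
\end{align*}
All the choices of $\theta$ give equivalent networks, so none of the edges is identifiable. The separability assumption of \cite{VH} excludes this example because $f_{3,1}$ has the purely linear term $x_1$.
\end{example}

Seen from the node 3, the nodes 1 and 2 form a linear system. To describe this phenomenon in general, let $H_{l,j}(z)$ be the impulse response of $f_{l,j}$, defined by $f_{l,j}[z]=H_{l,j}z$. It is a polynomial without constant term, and its degree is at most the memory of $f_{l,j}$. For $U\subseteq V\setminus\M$ and $S=V\setminus U$, define the $S\times V$ matrix
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma^U=\begin{bmatrix}I& H_{S,U}(I-H_{U,U})^{-1}\end{bmatrix},
\end{equation}
whose entries are rational power series. Its columns $\Gamma_j$ are the unique solution of
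\begin{equation}\label{eq:rec}
\Gamma_i=e_i\ \ (i\in S),\qquad \Gamma_j=\sum_{l\in V}\Gamma_lH_{l,j}\ \ (j\in U),
\end{equation}
where the $e_i$ are the unit vectors. For $j\in V$ and a signal $x$, put
$$
D_j[x]=D^U_j[x]=\Gamma_jx-\sum_{l\in V}\Gamma_l\,f_{l,j}[x].
$$

\begin{definition}[Linear block]
A set $U\subseteq V\setminus\M$ is a \emph{linear block} if $D_j^U=0$ for all $j\in U$, that is,
\begin{equation}\label{eq:block}
\Gamma_jx=\sum_{l\in V}\Gamma_l\,f_{l,j}[x]\quad\text{for all $j\in U$ and all $x$.}
\end{equation}
\end{definition}

If some matrix of power series with columns $e_i$, $i\in S$, satisfies \eqref{eq:block}, then the choice $x=z$ shows that it equals $\Gamma^U$. Hence $U$ is a linear block. The empty set is a linear block, and so is any set of unmeasured nodes whose outgoing edges are all linear. In Example~\ref{ex:counter}, $\{1,2\}$ is a linear block with $\Gamma_1=\Gamma_2=z$.

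If $U$ is a linear block, we multiply the equation \eqref{eq:model} of each node $l$ by $\Gamma_l$ and add. This gives the \emph{reduced equation}
\begin{equation}\label{eq:reduced}
\Gamma v=\sum_{j\in S}D_j[y_j].
\end{equation}
For $j\in S$, the vector $D_j[x]^k-e_jx^k$ depends only on values of $x$ before the time $k$. Therefore \eqref{eq:reduced} determines $y_S=(y_j)_{j\in S}$ from $v$.

\begin{lemma}[Largest block]\label{lem:largest}
Let $U\subseteq U'\subseteq V\setminus\M$, and let $Q$ be the submatrix of $\Gamma^{U'}$ formed by the columns in $S=V\setminus U$. Then $\Gamma^{U'}=Q\,\Gamma^U$. Moreover, there is a linear block $U^*$ that contains all the others.
\end{lemma}
\begin{proof}
The matrices $\Gamma^{U'}$ and $Q\Gamma^U$ have the same columns in $S$. Both satisfy the second equation in \eqref{eq:rec} for $j\in U$, which determines the other columns. Hence they are equal, and $D_j^{U'}=QD_j^U$ for all $j$.

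Start with $U'=V\setminus\M$, delete from $U'$ the nodes $j$ with $D_j^{U'}\ne0$, and repeat. By the last identity, a linear block contained in $U'$ never loses a node. The process stops after at most $n$ rounds, at a linear block.
\end{proof}

Given a linear block $U$, we define the \emph{test set} of a node $j$ by
\begin{equation}\label{eq:L}
L_j=\begin{cases}\NN_j^+\cup\{j\}&\text{if } j\notin U\cup\M,\\ \NN_j^+&\text{if } j\in U\cup\M.\end{cases}
\end{equation}

\begin{proposition}[Unidentifiability]\label{prop:necessary}
Let $U$ be a linear block. If the columns $\Gamma_l$, $l\in L_j$, are linearly dependent for some $j$, then the network is not identifiable in $\FC$.
\end{proposition}
\begin{proof}
Since $\Gamma$ is rational, there are polynomials $\lambda_l$, not all zero, such that
$$
\lambda_j\Gamma_j=\sum_{l\in\NN_j^+}\lambda_l\Gamma_l,
$$
where $\lambda_j=0$ if $j\in U\cup\M$. We multiply all of them by $\varepsilon z$, with $\varepsilon\neq0$ small. Then we change only the outgoing edges of $j$, to
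$$
\tilde f_{l,j}[x]=f_{l,j}[(1+\lambda_j)x]-\lambda_lx .
$$
These functions have finite memory and converge pointwise to $f_{l,j}$ as $\varepsilon\to0$. Thus they belong to $\FC$ for small $\varepsilon$. By construction,
$$
\Gamma_jx-\sum_l\Gamma_l\tilde f_{l,j}[x]=D_j[(1+\lambda_j)x].
$$
Hence $U$ is a linear block of $\{\tilde f\}$ with the same matrix $\Gamma$. A comparison of the two reduced equations gives $\tilde y_i=y_i$ for $i\in S\setminus\{j\}$, and $(1+\lambda_j)\tilde y_j=y_j$ if $j\in S$. So the networks are equivalent. They are different: if $\lambda_j=0$, then some $\lambda_l$ is nonzero, and if $\lambda_j\ne0$, then $\tilde y_j\ne y_j$ for some input.
\end{proof}

The network $\{\tilde f\}$ in this proof is as smooth as $\{f\}$ and, for small $\varepsilon$, has the same set of linear edges. Its memory may be larger.

\section{Exact identifiability conditions}\label{sec:exact}

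\subsection{Aligned nodes}

In this subsection, $\{f\}$ and $\{\tilde f\}$ are two networks of memory $m$ with the same nodes. Their digraphs may be different.

Equation \eqref{eq:model} expresses $v$ in terms of $y$, and the map $v\mapsto y$ is a bijection. We can therefore take $y$ \emph{as the free variable} and regard $v$ and $\tilde y$ as functions of $y$. Subtracting the two models, we obtain by induction on $k$ that
\begin{equation}\label{eq:tri}
\tilde y_j^k=y_j^k+\delta_j^k(y^1,\ldots,y^{k-1}),
\end{equation}
where $\delta_j^k$ is continuous and vanishes at the origin. In particular, $y\mapsto\tilde y$ is a bijection.

\begin{definition}[Aligned node]
A node $j$ is \emph{$T$-aligned} if, for every $k\le T$, the value $\tilde y_j^k$ is a function of the signal $y_j$ alone.
\end{definition}

If the networks agree up to time $K$, the measured nodes are $K$-aligned. Our strategy is to propagate this property, since it implies the equality of the networks once it holds everywhere.

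\begin{lemma}\label{lem:all}
If all the nodes are $(m+1)$-aligned, then $\{f\}=\{\tilde f\}$.
\end{lemma}
\begin{proof}
Fix $j$, let $y_j$ be arbitrary, and take $y_l=0$ for $l\ne j$. Then $\tilde y_l^k=0$ for $l\neq j$ and $k\le m+1$. For these times, the equations of the node $j$ give $\tilde y_j^k=v_j^k=y_j^k$. The equations of a node $l\ne j$ then give $f_{l,j}[y_j]^{m+1}=-v_l^{m+1}=\tilde f_{l,j}[y_j]^{m+1}$.
\end{proof}

The next lemma plays the role of \cite[Lemma 2]{VH}. As in that result, the point is that a nonconstant function cannot have a continuum of periods. The new difficulty is that, because of the cycles, the shift of each argument may depend on all the older arguments.

\begin{lemma}[Window]\label{lem:window}
Let $\psi:\R^r\to\R$ be nonconstant. If $\psi(\tilde y_j^{k-1},\ldots,\tilde y_j^{k-r})$ is a function of $y_j$ alone for each $2\le k\le T$, then $j$ is $(T-r)$-aligned.
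\end{lemma}
\begin{proof}
See Appendix~\ref{app:window}.
\end{proof}

We say that $g:\R^r\to\R$ has a \emph{linear head} with \emph{slope} $c\in\R$ if
$$
g(x_1,\ldots,x_r)=cx_1+g(0,x_2,\ldots,x_r).
$$
The slope may be zero. Given a partition $V=S\cup U$, we write $A\approx B$ if $A-B$ is a function of $y_S$ alone. The following lemma replaces the derivative used in \cite[Lemma 5]{VH} by a finite difference in the most recent variable.

\begin{lemma}[Heads]\label{lem:heads}
Let $g_j,\tilde g_j:\R^r\to\R$, $j\in U$, be continuous and zero at the origin. Let $T\ge r+1$, and assume that
\begin{equation}\label{eq:relation}
\sum_{j\in U}g_j[y_j]^k\approx\sum_{j\in U}\tilde g_j[\tilde y_j]^k\quad\text{for all }k\le T.
\end{equation}
Then, for each $j\in U$, either $g_j$ and $\tilde g_j$ have linear heads with the same slope, or neither has a linear head and $j$ is $(T-r)$-aligned.
\end{lemma}
\begin{proof}
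Let $\Delta_hg=g(x_1+h,x_2,\ldots,x_r)-g(x_1,\ldots,x_r)$. If $\Delta_hg$ is constant for every $h$, then this constant is additive and continuous in $h$, so it equals $ch$ for some $c$. Thus a continuous $g$ has a linear head if and only if every $\Delta_hg$ is constant.

Let $2\le k\le T$. Add $h$ to $y_j^{k-1}$ and keep all the other coordinates of $y$ fixed. This does not change $y_S$. By \eqref{eq:tri}, it adds $h$ to $\tilde y_j^{k-1}$ and changes no other coordinate of $\tilde y$ before the time $k$. Hence \eqref{eq:relation} gives
$$
\Delta_hg_j(y_j^{k-1},\ldots,y_j^{k-r})=\Delta_h\tilde g_j(\tilde y_j^{k-1},\ldots,\tilde y_j^{k-r}).
$$
For $k=r+1$, the arguments on each side cover $\R^r$, so $\Delta_hg_j$ and $\Delta_h\tilde g_j$ have the same range. If they are constant for every $h$, we are in the first case. Otherwise, we apply Lemma~\ref{lem:window} to a nonconstant $\psi=\Delta_h\tilde g_j$.
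\end{proof}

The model itself provides relations of this type. Assume that the nodes of $S$ are $T$-aligned. For $l\in V$ and $k\le T$,
\begin{equation}\label{eq:N}
y_l^k-\sum_{j\in U}f_{l,j}[y_j]^k\approx\tilde y_l^k-\sum_{j\in U}\tilde f_{l,j}[\tilde y_j]^k,
\end{equation}
because each side differs from $v_l^k$ by a function of $y_S$. In particular, for $i\in S$ and $k\le T$,
\begin{equation}\label{eq:NS}
\sum_{j\in U}f_{i,j}[y_j]^k\approx\sum_{j\in U}\tilde f_{i,j}[\tilde y_j]^k .
\end{equation}

We now use \eqref{eq:N} to eliminate the linear heads from \eqref{eq:NS}, one delay at a time, in the spirit of the structure algorithm of Silverman \cite{silverman}. Either a nonlinear head appears and a new node is aligned, or the elimination never ends and produces a linear block.

\begin{proposition}[Common block]\label{prop:common}
Assume that the two networks agree up to a time $K>2mn$. Then there is a set $U$ that is a linear block of both, with the same matrix $\Gamma^U$, such that every node outside $U$ is $(K-2mn+m)$-aligned.
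\end{proposition}
\begin{proof}
For a function $g$ of memory $m$, let
$$
\sigma g(x_1,\ldots,x_m)=g(0,x_1,\ldots,x_{m-1}),
$$
so that $\sigma^mg=0$ if $g(\mathbf 0)=0$. We consider families $\bg=(g_j,\tilde g_j)_{j\in V}$ of such functions, on which $\sigma$ acts componentwise. Let $\bff_l=(f_{l,j},\tilde f_{l,j})_{j\in V}$. Let $\mathcal E$ be the real vector space spanned by $\sigma^s\bff_l$, for $l\in V$ and $0\le s<m$. It is invariant under $\sigma$, and $\dim\mathcal E\le mn$.

We maintain a triple $(S,\W,T)$, with $U=V\setminus S$, such that:
\begin{itemize}
\item $S$ contains $\M$, and its nodes are $T$-aligned;
\item $\W$ is a subspace of $\mathcal E$ that contains $\bff_i$ for all $i\in S$;
\item every $\bg\in\W$ satisfies \eqref{eq:relation}.
\end{itemize}
By \eqref{eq:NS}, we can start with $S=\M$, $T=K$ and the space spanned by $\bff_i$, $i\in\M$. As long as $T\ge m+1$, we proceed as follows.

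\emph{Case 1: for some $\bg\in\W$ and $j\in U$, the function $g_j$ has no linear head.} By Lemma~\ref{lem:heads}, $j$ is $(T-m)$-aligned. We pass to $(S\cup\{j\},\W+\R\bff_j,T-m)$. The old relations remain valid, since their terms of index $j$ are now functions of $y_j$. The relation for $\bff_j$ is \eqref{eq:NS}.

\emph{Case 2: all these functions have linear heads.} By Lemma~\ref{lem:heads}, $g_j$ and $\tilde g_j$ have a common slope $c_j=c_j(\bg)$ for each $j\in U$. It depends linearly on $\bg$. Define the linear map $\Lambda:\W\to\mathcal E$ by
$$
\Lambda\bg=\sigma\bg+\sum_{l\in U}c_l(\bg)\,\bff_l .
$$
For $j\in U$, we have $g_j[x]=z(c_jx+\sigma g_j[x])$, that is,
\begin{equation}\label{eq:step}
g_j[x]=z\Big(c_jx-\sum_{l\in U}c_lf_{l,j}[x]+(\Lambda\bg)_j[x]\Big).
\end{equation}
The same identity holds with tildes and the same slopes. Taking $x=y_j$ and adding over $j\in U$, we get
\begin{multline*}
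\sum_{j\in U}(\Lambda\bg)_j[y_j]^k=\sum_{j\in U}g_j[y_j]^{k+1}\\
-\sum_{l\in U}c_l\Big(y_l^k-\sum_{j\in U}f_{l,j}[y_j]^k\Big),
\end{multline*}
and similarly with tildes. By \eqref{eq:relation} and \eqref{eq:N}, $\Lambda\bg$ satisfies \eqref{eq:relation} for $k\le T-1$. If $\Lambda\W\not\subseteq\W$, we pass to $(S,\W+\Lambda\W,T-1)$. Otherwise we stop.

Case 1 occurs at most $n-1$ times. Each passage in Case 2 increases $\dim\W$, so there are at most $mn$ of them. Hence we always have
$$
T\ge K-m(n-1)-mn\ge m+1,
$$
and the process stops with $\Lambda\W\subseteq\W$. For $i\in S$ and $l\in U$, put
$$
\Gamma_{i,l}=\sum_{d\ge1}c_l(\Lambda^{d-1}\bff_i)\,z^d .
$$
We iterate \eqref{eq:step}, starting from $\bg=\bff_i$. After $d$ iterations the remainder is a multiple of $z^d$, so
$$
f_{i,j}[x]=\Gamma_{i,j}x-\sum_{l\in U}\Gamma_{i,l}f_{l,j}[x]\quad\text{for all } j\in U .
$$
The same holds for $\{\tilde f\}$. With $\Gamma_i=e_i$ for $i\in S$, this is \eqref{eq:block} for both networks.
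\end{proof}

\subsection{Main results}

\begin{theorem}[Arbitrary networks]\label{thm:exact}
Let $\{f\}$ be a network with edges in $\FC$. Let $U^*$ be its largest linear block, with matrix $\Gamma^*$ and test sets $L_j$. The network is identifiable in $\FC$ if and only if, for every node $j$, the columns $\Gamma^*_l$, $l\in L_j$, are linearly independent.

In this case, if $\{f\}$ has memory $m$, then no other network of memory $m$ on $G$ agrees with it up to a time $K>3mn$.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Any two networks have a common memory, so it remains to prove the last statement. Let $\{\tilde f\}$ agree with $\{f\}$ up to $K>3mn$. Put $T=K-2mn+m$, and write $\equiv$ for equality at all times $k\le T$. Let $U\subseteq U^*$ be the common block of Proposition~\ref{prop:common}, with matrix $\Gamma$ and complement $S$.

Fix a node $j$ and a signal $x$. If $j\in S$, take $y_j=x$ and $y_l=0$ for $l\ne j$, and put $\tilde x=\tilde y_j$. By alignment, $\tilde y_l\equiv0$ for $l\in S\setminus\{j\}$. The reduced equations of the two networks have the same left side, so
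\begin{equation}\label{eq:column}
\Gamma_jx-\sum_l\Gamma_lf_{l,j}[x]\equiv\Gamma_j\tilde x-\sum_l\Gamma_l\tilde f_{l,j}[\tilde x].
\end{equation}
If $j\in U$, both sides of \eqref{eq:column} vanish, and we put $\tilde x=x$. In both cases the map $x\mapsto\tilde x$ is onto, by \eqref{eq:tri}. By Lemma~\ref{lem:largest}, we may replace $\Gamma$ by $\Gamma^*$ in \eqref{eq:column}.

After this replacement, we may take $\tilde x=x$ whenever $j\in U^*\cup\M$. Indeed, if $j\in\M$, then $\tilde x\equiv x$. If $j\in U^*$, then the left side vanishes for every $x$, so the right side is $\equiv0$ for every signal $\tilde x$. Thus, for every $j$,
$$
\sum_{l\in L_j}\Gamma_l^*\eta_l\equiv0,
$$
where $\eta_l=\tilde f_{l,j}[\tilde x]-f_{l,j}[x]$ for $l\in\NN_j^+$, and $\eta_j=x-\tilde x$.

The matrix $\Gamma^*$ consists of rows of $(I-\hat H)^{-1}$, where $\hat H$ is obtained from $H$ by setting to zero the columns outside $U^*$. By Jacobi's formula, each minor of $\Gamma^*$ is a polynomial of degree at most $mn$ divided by $\det(I-\hat H)$, which has constant term 1. Hence a nonzero minor is not divisible by $z^{mn+1}$. By hypothesis, the columns in $L_j$ contain a nonzero minor of size $|L_j|$. Cramer's rule then gives $\eta_l^k=0$ for all $l\in L_j$ and $k\le T-mn$.

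Since $T-mn\ge m+1$, the signals $x$ and $\tilde x$ coincide up to the time $m+1$, and $\tilde f_{l,j}[x]^{m+1}=f_{l,j}[x]^{m+1}$. As $x$ is arbitrary, $\tilde f_{l,j}=f_{l,j}$.
\end{proof}

If all the edges are linear, then $U^*=V\setminus\M$. Up to an invertible factor, $\Gamma^*$ is then the transfer matrix from the inputs to the measured nodes, and Theorem~\ref{thm:exact} reduces to the rank test of \cite[Section V]{HGB}. At the other extreme, the test takes a simpler form.

\begin{theorem}[Nonlinear networks]\label{thm:nonlinear}
A network $\{f\}$ of memory $m$ with edges in $\FNL$ is identifiable in $\FNL$ if and only if $U^*=\emptyset$. More precisely:
\begin{enumerate}
\item If $U^*=\emptyset$, then no other network of memory $m$ with edges in $\FC$, on any digraph with nodes $V$, agrees with $\{f\}$ up to a time $K>2mn$.
\item If $U^*\ne\emptyset$, then there is another equivalent network on $G$, obtained by replacing some functions $f_{l,j}$ by $2f_{l,j}$ plus a linear function of memory $m$.
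\end{enumerate}
\end{theorem}
\begin{proof}
If $U^*=\emptyset$, the block in Proposition~\ref{prop:common} is empty, and Lemma~\ref{lem:all} applies. Now let $j\in U^*$. If $j$ is a sink, it is not measured, and we double one of its incoming edges. Otherwise, we put $\tilde f_{l,j}[x]=2f_{l,j}[x]-H_{l,j}x$ for $l\in\NN_j^+$. This differs from $f_{l,j}$, which is not linear. By \eqref{eq:rec} and \eqref{eq:block}, $U^*$ is still a linear block with the same matrix. The reduced equation is unchanged, so the networks are equivalent.
\end{proof}

\section{Conditions on the digraph}\label{sec:graph}

The conditions of Section~\ref{sec:exact} depend on the edge functions. We now determine what can be guaranteed from the digraph.

\subsection{Functions that are nonlinear at their first lag}

\begin{definition}[Class $\FFL$]
The \emph{first lag} of $f\in\FC$ is the smallest index $a$ such that $f$ depends on $x_a$. The class $\FFL$ consists of the functions $f\in\FC$ that cannot be written as $cx_a+g(x_{a+1},\ldots,x_m)$ with $c\in\R$, where $a$ is the first lag of $f$.
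\end{definition}

This class contains all the separable functions allowed in \cite[Theorem 2]{VH}. It also contains every bounded function in $\FC$, every monomial of degree at least two, and every function $\phi(w_1x_1+\cdots+w_mx_m)$ with $w\neq0$ and $\phi\in\FNL$, for instance with $\phi$ a ReLU.

\begin{theorem}[Sink condition]\label{thm:firstlag}
A digraph is identifiable in $\FFL$ if and only if the sink condition holds.

More precisely, assume the sink condition, and let $N=n-|\M|$. Let $\{f\}$ have memory $m$ and edges in $\FFL$. Then no other network of memory $m$ with edges in $\FC$, on any digraph with nodes $V$, agrees with $\{f\}$ up to a time
$$
K>m(N+1).
$$
This bound is optimal for all $m$, $n$ and $N$.
\end{theorem}
\begin{proof}
Necessity was noted in Section~\ref{sec:problem}. Let $\{\tilde f\}$ agree with $\{f\}$ up to $K>m(N+1)$. Assume that $S\supseteq\M$ consists of $T$-aligned nodes, with $T\ge m+1$ and $U=V\setminus S\ne\emptyset$. We show that some node of $U$ is $(T-m)$-aligned.

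By the sink condition, some $i\in S$ has an in-neighbor in $U$. Let $d$ be the smallest first lag among the nonzero functions $f_{i,j}$ and $\tilde f_{i,j}$ with $j\in U$. Then
$$
f_{i,j}[x]=z^{d-1}g_j[x],\qquad \tilde f_{i,j}[x]=z^{d-1}\tilde g_j[x],
$$
where $g_j$ and $\tilde g_j$ have memory $r=m-d+1$. By \eqref{eq:NS}, they satisfy \eqref{eq:relation} up to the time $T-d+1\ge r+1$. Choose $j$ such that $g_j$ or $\tilde g_j$ depends on its first argument. If they had linear heads with the same slope, this slope would be nonzero, which contradicts $f_{i,j}\in\FFL$. By Lemma~\ref{lem:heads}, $j$ is aligned up to the time $T-d+1-r=T-m$.

We start from $S=\M$ and $T=K$, and apply this step $N$ times. All the nodes are then $(m+1)$-aligned, and Lemma~\ref{lem:all} gives $\{f\}=\{\tilde f\}$.

For optimality, take the cycle $1\to2\to\cdots\to n\to1$ with $\M=\{N+1,\ldots,n\}$ and the function $x_m^2$ on every edge. Doubling $f_{1,n}$ does not change $y_i^k$ for $k\le im$. So the two networks agree up to the time $m(N+1)$.
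\end{proof}

\begin{remark}[Duration of the experiments]
Theorem 2 of \cite{VH} is stated for all $K>m+\operatorname{diam}(G)$. On the cycle above with one measured node, this reads $K\ge m+n$, whereas $K>mn$ is necessary. Hence that threshold must be enlarged when $m\ge2$. This does not affect the condition of \cite{VH} on the measured nodes.
\end{remark}

\begin{proposition}[Maximality]\label{prop:maximal}
For every $\varphi\in\FC\setminus\FFL$, there is a digraph with four nodes that satisfies the sink condition and is not identifiable in $\FFL\cup\{\varphi\}$.
\end{proposition}
\begin{proof}
By removing linear terms in the order of their lags, we can write $\varphi[x]=\rho x+g[x]$. Here $\rho$ is a nonzero polynomial with lowest term $cz^a$, and either $g=0$, or $g\in\FFL$ has first lag $b>\deg\rho$. Let $\theta=x_1^2$, $\M=\{3\}$ and $f_{3,1}=\varphi$. We distinguish three cases.
\begin{itemize}
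\item If $g=0$, take $f_{3,2}=\varphi$, no edge between 1 and 2, and $\Gamma_1=\Gamma_2=\rho$.
\item If $b=a+1$, then $\rho=cz^a$. Take $f_{3,2}=\varphi$, $f_{1,2}[x]=f_{2,1}[x]=-g[x]/\rho$, and $\Gamma_1=\Gamma_2=\rho$.
\item If $b\ge a+2$, take $f_{2,1}[x]=-z^{1-b}g[x]$, $f_{1,2}=\theta$ and $f_{3,2}[x]=z^{b-1}x-\rho\,\theta[x]$, with $\Gamma_1=\rho$ and $\Gamma_2=z^{b-1}$. The function $f_{3,2}$ is quadratic at its first lag $a+1$.
\end{itemize}
In each case, the edges other than $\varphi$ belong to $\FFL$, and
$$
f_{3,1}[x]+\Gamma_2f_{2,1}[x]=\Gamma_1x,\quad f_{3,2}[x]+\Gamma_1f_{1,2}[x]=\Gamma_2x .
$$
Add a node 4 with $f_{1,4}[x]=\varepsilon\Gamma_2\theta[x]$ and $f_{2,4}[x]=-\varepsilon\Gamma_1\theta[x]$. These functions belong to $\FFL$ for $\varepsilon\ne0$. Then $y_3=v_3+\Gamma_1v_1+\Gamma_2v_2$ does not depend on $\varepsilon$.
\end{proof}

\subsection{Generic gains}

Example~\ref{ex:counter} relies on an exact cancellation. We now fix arbitrary edge functions $f_{l,j}\in\FC$ and multiply them by nonzero gains $w_{l,j}$. Let $S_0$ be the set of nodes that are measured or have a nonlinear outgoing edge. The set $U_0=V\setminus S_0$ is a linear block for all $w$. Let $L_j$ be its test sets \eqref{eq:L}.

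We will use the following fact \cite{woude}, \cite[Section V]{HGB}. Let $W$ be a real matrix with $W_{l,j}=0$ for $(l,j)\notin E$ and with $I-W$ invertible. Then the rank of the submatrix of $(I-W)^{-1}$ with columns $A$ and rows $B$ is at most the largest number of vertex-disjoint paths from $A$ to $B$.

\begin{theorem}[Generic identifiability]\label{thm:generic}
Assume that the sink condition holds and that, for every $j$, there are $|L_j|$ vertex-disjoint paths from $L_j$ to $S_0$. Then $\{w_{l,j}f_{l,j}\}$ is identifiable in $\FC$ for all $w$ outside the zero set of a nonzero polynomial. If one of these two conditions fails, it is not identifiable for any $w$.
\end{theorem}
\begin{proof}
The sink condition is necessary. Suppose that the condition on the paths fails at $j$. For each small real $z$, the matrix $\Gamma^{U_0}$ consists of the rows $S_0$ of a matrix $(I-W)^{-1}$ as above. So the minors of size $|L_j|$ of its columns in $L_j$ vanish identically, and Proposition~\ref{prop:necessary} applies.

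Now assume both conditions. In each series below, the coefficients are polynomials in $w$. To show that such a series is generically nonzero, it suffices to find one real $w$, possibly with zero entries, for which it is nonzero. There are finitely many series to consider.

Fix $j$, and stop each of the disjoint paths at its first node in $S_0$. Take $w=1$ on these paths and $w=0$ elsewhere. Their edges are linear and nonzero, so the columns $\Gamma^{U_0}_l$, $l\in L_j$, are nonzero multiples of distinct unit vectors. Hence these columns are generically independent. By Theorem~\ref{thm:exact}, it remains to show that generically no set $U$ with $U_0\subsetneq U\subseteq V\setminus\M$ is a linear block.

Choose a signal $x$ such that $f_{l,i}[x]\ne0$ for every edge $(l,i)$. It is obtained by concatenating, for each edge, a point where its function is nonzero. Then $B_{l,i}=f_{l,i}[x]/x$ is a nonzero power series without constant term. Let $\Gamma(w)$ be given by \eqref{eq:Gamma} with the entries $w_{l,i}B_{l,i}$ in place of $H_{l,i}$. Fix $j\in U\setminus U_0$. Since $j$ has a nonlinear outgoing edge, there is a signal $x'$ such that the series
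$$
h_l=f_{l,j}[x']-B_{l,j}x',\qquad l\in\NN_j^+,
$$
are not all zero. If $U$ is a linear block for the gains $w$, then \eqref{eq:block} applied to $x$ gives $\Gamma^U=\Gamma(w)$. Applied to $x'$, it gives
\begin{equation}\label{eq:generic}
\sum_{l\in\NN_j^+}\Gamma_l(w)\,w_{l,j}h_l=0 .
\end{equation}
Among the nodes $l$ with $h_l\ne0$, choose one that is nearest to $V\setminus U$, and let $P$ be a shortest path from $l$ to $V\setminus U$. Take $w=1$ on $P$, $w_{l,j}=\varepsilon$, and $w=0$ elsewhere. Any other out-neighbor $l'$ of $j$ with $w_{l',j}\ne0$ lies on $P$, so $h_{l'}=0$. The left side of \eqref{eq:generic} is therefore $\varepsilon\,\Gamma_l(w)h_l$. The column $\Gamma_l(w)$ is nonzero for $\varepsilon=0$, hence also for small $\varepsilon$. So \eqref{eq:generic} generically fails.
\end{proof}

If all the edges are linear, then $S_0=\M$ and we recover the condition of \cite{HGB}. If all the edges are nonlinear, the sink condition implies $S_0=V$, and the paths of length zero suffice. Hence, \emph{for any functions in $\FNL$, the sink condition is necessary and sufficient for almost all gains}.

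\begin{example}[Position of the nonlinearities]
Consider the digraph $1\rightleftarrows2\to3$ with $\M=\{3\}$. If $f_{2,1}$ is the only nonlinear edge, then $S_0=\{1,3\}$, $L_1=\{1,2\}$ and $L_2=\{1,3\}$, so the network is generically identifiable. If $f_{2,1}$ is the only linear edge, then $S_0=\{2,3\}$ and $L_2=\{1,2,3\}$, so it is never identifiable.
\end{example}

\subsection{All nonlinear functions}

Finally, we ask which digraphs are identifiable in the whole class $\FNL$. By Theorem~\ref{thm:nonlinear}, these are the digraphs on which no nonlinear network has a nonempty linear block.

\begin{lemma}\label{lem:span}
Let $U$ be a linear block of a network with edges in $\FNL$, and let $j\in U$. Then each column $\Gamma_l$, $l\in\NN_j^+$, belongs to the span of the other columns indexed by $\NN_j^+$. In particular, if $j$ is not a sink, it has an out-neighbor in $U$.
\end{lemma}
\begin{proof}
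By \eqref{eq:rec} and \eqref{eq:block}, $\sum_l\Gamma_l(f_{l,j}[x]-H_{l,j}x)=0$ for all $x$. For each $l\in\NN_j^+$, the coefficient of $\Gamma_l$ is nonzero for some $x$, since $f_{l,j}$ is not linear. The last claim follows because the columns outside $U$ are independent.
\end{proof}

Under the sink condition all the sinks are measured, so a nonempty linear block contains a cycle. This extends \cite[Theorem 1]{VH} to continuous functions and beyond DAGs.

\begin{corollary}[Measured cycles]
If the sink condition holds and every cycle contains a measured node, then $G$ is identifiable in $\FNL$.
\end{corollary}

One could hope for a simple necessary and sufficient condition between this corollary and Example~\ref{ex:counter}. Unless $\mathrm P=\mathrm{NP}$, no such condition can be checked in polynomial time.

\begin{theorem}[Hardness]\label{thm:hard}
Let $\F\subseteq\FNL$ contain all the polynomials of degree two in $(x_1,x_2,x_3)$ without constant term; for instance, $\F=\FNL$ or $\F=\FZ$. It is coNP-hard to decide whether a digraph is identifiable in $\F$. This holds even if the only measured node is a sink that can be reached from every node.
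\end{theorem}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

We have given a necessary and sufficient condition for the identifiability of a fully excited network with continuous edge functions on an arbitrary digraph. Nonlinearity of each edge does not make the sink condition sufficient, because nonlinearities can cancel around the cycles. The sink condition is sufficient when these cancellations are excluded, which happens in the maximal class $\FFL$ and for generic gains. Deciding whether a digraph allows them is NP-hard.

Some questions remain open. The time bounds $3mn$ and $2mn$ in Theorems~\ref{thm:exact} and \ref{thm:nonlinear} have the right order by Theorem~\ref{thm:firstlag}, but we do not know the best constants. When linear edges are present and the memory is prescribed, the condition of Theorem~\ref{thm:exact} is still sufficient, but our proof of necessity uses networks with a larger memory. It would also be interesting to treat edges with infinite memory and networks with partial excitation.

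\appendix

\subsection{Proof of Lemma~\ref{lem:window}}\label{app:window}

In this proof, we list the arguments of $\psi$ from the oldest to the most recent. Let $\mathcal T_p$ be the group of bijections of $\R^p$ of the form
$$
x\mapsto\big(x_1+a_1,\;x_2+a_2(x_1),\;\ldots,\;x_p+a_p(x_1,\ldots,x_{p-1})\big),
$$
where $a_1$ is a constant and the other $a_i$ are arbitrary functions. The group $\mathcal T_0$ is trivial. For $0\le s\le r$ and $\xi,\xi'\in\R^s$, write $\xi\sim_s\xi'$ if
$$
\psi(\xi,\cdot)=\psi(\xi',\tau(\cdot))\quad\text{for some }\tau\in\mathcal T_{r-s}.
$$
This is an equivalence relation. The relation $\sim_0$ has one class, and $\sim_r$ has at least two because $\psi$ is not constant. From now on, $s\ge1$ is the smallest index for which $\sim_s$ has at least two classes.

For $\xi\in\R^{s-1}$, define the group of periods
$$
\Pi_\xi=\{h\in\R\;|\;(\xi,x)\sim_s(\xi,x+h)\text{ for all }x\in\R\}.
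$$
We claim that $\Pi_\xi\ne\R$. Otherwise, all the points $(\xi,x)$ are equivalent. Let $\xi'\in\R^{s-1}$. By the minimality of $s$, we have $\psi(\xi',\cdot)=\psi(\xi,\tau(\cdot))$ for some $\tau\in\mathcal T_{r-s+1}$. Fixing the first coordinate at $x$, we get $(\xi',x)\sim_s(\xi,x+a_1)$. So $\sim_s$ has a single class, which is a contradiction. Being a proper subgroup of $\R$, the set $\Pi_\xi$ contains no interval of positive length.

We now prove by induction that $j$ is $t$-aligned for $t\le T-r$. This is trivial for $t\le0$. Let $1\le t\le T-r$, and assume that $j$ is $(t-1)$-aligned. Fix $y_j^1,\ldots,y_j^{t-1}$. This fixes
$$
\xi=(\tilde y_j^{t-s+1},\ldots,\tilde y_j^{t-1}).
$$
Let $\omega$ denote the signals $y_l$ with $l\ne j$. By \eqref{eq:tri}, we have $\tilde y_j^t=y_j^t+\delta(\omega)$, where $\delta$ is a continuous function of finitely many coordinates of $\omega$. Moreover, for fixed $\omega$ and $y_j^t=x$, the map
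$$
\tau_{\omega,x}:(y_j^{t+1},\ldots,y_j^{t+r-s})\mapsto(\tilde y_j^{t+1},\ldots,\tilde y_j^{t+r-s})
$$
belongs to $\mathcal T_{r-s}$. The hypothesis at the time $k=t+r-s+1$, which satisfies $2\le k\le T$, gives
$$
\psi\big(\xi,x+\delta(\omega),\tau_{\omega,x}(\cdot)\big)=\psi\big(\xi,x+\delta(0),\tau_{0,x}(\cdot)\big).
$$
Hence $(\xi,x+\delta(\omega))\sim_s(\xi,x+\delta(0))$ for every $x$, that is, $\delta(\omega)-\delta(0)\in\Pi_\xi$. By continuity, the values of $\delta(\omega)-\delta(0)$ form an interval that contains 0. This interval must be $\{0\}$. Therefore $\tilde y_j^t$ does not depend on $\omega$, and $j$ is $t$-aligned.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use a reduction from 3-SAT, where each clause has three literals on distinct variables. The treatment of the clauses is adapted from the reduction of Rasala Lehman and Lehman for linear network coding \cite{lehman}. Given a formula, we construct in polynomial time the digraph with the following nodes.
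\begin{itemize}
\item A sink $o$, which is the only measured node.
\item For each literal $\ell$, three nodes $\ell$, $a_\ell$, $b_\ell$, with out-neighbors $\{o\}$, $\{\ell,b_\ell,p\}$ and $\{\ell,a_\ell\}$, respectively. The node $p$ is defined below.
\item For each variable $\xi$, a \emph{pair} $R_\xi$ of nodes. Both have the out-neighbors $a_\xi,b_\xi,a_{\bar\xi},b_{\bar\xi}$.
\item For each clause $C$, two pairs $P_C$ and $Q_C$. These four nodes have the out-neighbors $a_\ell,b_\ell$ for $\ell\in C$.
\item For each pair, a \emph{check node} whose out-neighbors are the two nodes of the pair.
\item For each clause $C$ and each $\ell\in C$, a check node with out-neighbors $\{\ell\}\cup R_{\xi(\ell)}\cup P_C\cup Q_C$, where $\xi(\ell)$ is the variable of $\ell$.
\item A node $q$ whose out-neighbors are all the check nodes, and a node $p$ whose only out-neighbor is $q$.
\end{itemize}
Every node has a path to $o$. We prove that a satisfying assignment yields a network of memory 3 with edges of degree two and a nonempty linear block. Conversely, we prove that a nonempty linear block of any network with edges in $\FNL$ yields a satisfying assignment. By Theorem~\ref{thm:nonlinear}, the digraph is then identifiable in $\F$ if and only if the formula is unsatisfiable.

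\emph{From an assignment to a block.} Let $S$ consist of $o$ and the literals, and let $U=V\setminus S$. Give the color $\ell$ to the nodes $\ell,a_\ell,b_\ell$. Color $R_\xi$ with the true literal of $\xi$. In each clause $C$, select one true literal, and color $P_C$ and $Q_C$ with the other two literals, one each. The remaining nodes have no color. Then, for each $j\in U$, no color occurs exactly once in $\NN_j^+$. So we can choose nonzero reals $\mu_{l,j}$, $l\in\NN_j^+$, whose sum over each color is zero.

Let $d(l)=1$ for the nodes $a_\ell$ and $b_\ell$, let $d(l)=2$ for the nodes in the pairs, and let $d(l)=0$ otherwise. Put $\Gamma_l=z^{d(l)}e_\ell$ if $l$ has the color $\ell$, put $\Gamma_o=e_o$, and put $\Gamma_l=0$ otherwise. Each colored node $j\in U$ has an out-neighbor $l$ of the same color with $d(l)=d(j)-1$. Set $\varepsilon_{l,j}=1$ for one such $l$, and set $\varepsilon_{l,j}=0$ on all the other edges. Define $f_{o,\ell}=x_1^2$ and
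$$
f_{l,j}=\mu_{l,j}\,x_{3-d(l)}^2+\varepsilon_{l,j}\,x_1\qquad(j\in U,\ l\in\NN_j^+).
$$
In $\sum_l\Gamma_lf_{l,j}[x]$, all the quadratic terms have the delay 3 and cancel within each color. The linear terms give $\Gamma_jx$. Hence $U$ is a linear block.

\emph{From a block to an assignment.} Let $U\ne\emptyset$ be a linear block of a network with edges in $\FNL$, and let $S=V\setminus U$. By Lemma~\ref{lem:span}, the literals belong to $S$, and $U$ contains a cycle.

We first show that $p\in U$. The only cycles that avoid $p$ are those between $a_\ell$ and $b_\ell$. So if $p\in S$, then $a_\ell,b_\ell\in U$ for some $\ell$. Lemma~\ref{lem:span} at $b_\ell$ gives $\Gamma_{a_\ell}\in\spn(e_\ell)$, and then \eqref{eq:rec} gives $\Gamma_{b_\ell}\in\spn(e_\ell)$. Lemma~\ref{lem:span} at $a_\ell$ now gives $e_p\in\spn(e_\ell)$, which is false. Thus $p\in U$. Lemma~\ref{lem:span} at $p$ gives $\Gamma_q=0$. Hence $q\in U$, and $\Gamma_p=0$ by \eqref{eq:rec}.

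Next, every check node $t$ belongs to $U$. Suppose that $t\in S$. Its only in-neighbor is $q$. By \eqref{eq:Gamma}, the row $t$ of $\Gamma$, restricted to $U$, is $H_{t,q}$ times the row $q$ of $(I-H_{U,U})^{-1}$. The diagonal entries of this inverse are nonzero and $\Gamma_q=0$, so $H_{t,q}=0$. Then $\Gamma_t$ is the only column with a nonzero entry in the row $t$. This contradicts Lemma~\ref{lem:span} at $q$.

Let $\pi$ be the projection onto the coordinates indexed by the literals. Fix $\ell$, and let $\alpha$ and $\beta$ be the entries of $\Gamma_{a_\ell}$ and $\Gamma_{b_\ell}$ in the row of another literal. By \eqref{eq:rec} and $\Gamma_p=0$, the power series $\alpha$ is a multiple of $z\beta$, and $\beta$ is a multiple of $z\alpha$. This is also true when one of the two nodes is in $S$, since its entry is then zero. Hence $\alpha=\beta=0$, and $\pi\Gamma_{a_\ell},\pi\Gamma_{b_\ell}\in\spn(e_\ell)$. Applying \eqref{eq:rec} once more, we get
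$$
X_\xi:=\spn\{\pi\Gamma_l\;|\;l\in R_\xi\}\subseteq\spn(e_\xi,e_{\bar\xi}).
$$
Let $Y_C=\spn\{\pi\Gamma_l\;|\;l\in P_C\cup Q_C\}$. Lemma~\ref{lem:span} at the check nodes gives $\dim X_\xi\le1$, $\dim Y_C\le2$, and
$$
e_\ell\in X_{\xi(\ell)}+Y_C\quad\text{for all }\ell\in C .
$$
Declare a literal $\ell$ true if $e_\ell\in X_{\xi(\ell)}$. Since $\dim X_\xi\le1$, this never makes both $\xi$ and $\bar\xi$ true. If a clause $C$ had no true literal, then $Y_C$ would contain a nonzero vector in each of the three independent planes $\spn(e_\ell,e_{\bar\ell})$, $\ell\in C$. This contradicts $\dim Y_C\le2$. Hence the formula is satisfiable.\hfill$\square$

\end{document}
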